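\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.02in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\osM}{\overline{\mathcal{M}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fK}{\mathsf{K}}
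\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{On the Hodge theory of stable surfaces in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Hodge-to-de Rham degeneration fails for stable surfaces in
characteristics that are exponentially large in the volume, even for surfaces
that lift to characteristic zero. This rate is optimal among surfaces glued
along smooth curves from smooth components of bounded volume. We also show that
no polynomial bound on the characteristic suffices for normal stable surfaces,
or for the logarithmic spectral sequence of smooth pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}

Stable surfaces of volume $v$ are parametrized by a stack $\osM_{2,v}$ that is
of finite type over $\bZ[1/30]$ \cite{Pat,BMP}. So a constructible property of
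complex stable surfaces persists in every characteristic above some threshold
depending on $v$. To use the moduli space over $\bZ$, one needs to know how
large these thresholds are. For the existence of stable limits, a bound linear
in $v$ is enough \cite{Chu}. We show that for Hodge theory no subexponential
bound is enough.

We consider the following property of a proper scheme $X$ over a field:
\begin{equation}
\tag{H}
H^i_{\dR}(X):=\bH^i(X,\Omega^\bullet_X)\longrightarrow H^i(X,\sO_X)
\quad\text{is surjective for every } i.
\end{equation}
It is the first consequence of Hodge-to-de Rham degeneration, and every stable
variety of characteristic zero has it. The remaining terms in the statements
are defined in Section \ref{sec:definitions}.

\begin{theorem}
\label{thm:main}
There is an integer $a>0$ with the following property. For every integer $m$
and every odd prime $p\le 2^{m/2}$, there are a discrete valuation ring $R$,
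finite and flat over $W(\overline{\bF}_p)$, and a family
$\sX\in\osM_{2,2am}(R)$ whose closed fiber $X$ satisfies:
\begin{enumerate}
\item $X$ has simple double crossings, and it has $2m$ components, each of
volume $a$,
\item $H^1_{\dR}(X)\to H^1(X,\sO_X)$ is not surjective, and
\item $h^1(X,\sO_X)=2$, while $h^1(\sO)=1$ on the generic fiber.
\end{enumerate}
\end{theorem}

Thus, for $v=2am$, property (H) fails on $\osM_{2,v}$ at \emph{every} odd prime
up to $2^{v/4a}$, and it fails in the closure of the characteristic zero locus.
By (3) and Serre duality, the Hodge sheaf $f_*\omega$ of the universal family
does not commute with base change at any of these primes. The next theorem says
that the rate is optimal for surfaces of this kind.

\begin{theorem}
\label{thm:upper}
For every $w>0$ there is a $c>1$ with the following property. Let $X$ be a
stable surface with simple double crossings, all of whose components have volume
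at most $w$. If the characteristic is greater than $c^{K_X^2}$, then $X$
satisfies (H), and the Hodge-to-de Rham spectral sequence of the complex
$\wt\Omega^\bullet_X$ of \eqref{eq:MV} degenerates at $E_1$.
\end{theorem}

The surfaces of Theorem \ref{thm:main} are reducible. For normal surfaces we
obtain a weaker rate, which still rules out every polynomial bound.

\begin{theorem}
\label{thm:normal}
There is a constant $C$ such that for every odd prime $p$ there is a normal
stable surface $Y$ over $\overline{\bF}_p$, with only simple elliptic
singularities, for which
\[
K_Y^2\le \exp\left(C\sqrt{\log p\,\log\log p}\right)=p^{o(1)},
\]
$h^1(Y,\sO_Y)=1$, and $H^1_{\dR}(Y)\to H^1(Y,\sO_Y)$ is zero. If $S$ is the
minimal resolution of $Y$ and $Z$ is the exceptional curve, then the logarithmic
Hodge-to-de Rham spectral sequence of $(S,Z)$ does not degenerate at $E_1$.
\end{theorem}

In dimension five the exponential rate is attained by smooth rational pairs.

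\begin{theorem}
\label{thm:pairs}
There is a constant $C$ such that for every odd prime $p$ there is a reduced
surface $X\subseteq\bP^5$ over $\overline{\bF}_p$, of degree at most $C\log p$,
with the following property. Blowing up the singular locus of $X$, and then the
strict transform of $X$, yields a simple normal crossing compactification
$(V,G)$ of $\bP^5\setminus X$ whose logarithmic Hodge-to-de Rham spectral
sequence does not degenerate at $E_1$.
\end{theorem}

These results fall short of the case of greatest interest, that of smooth
projective surfaces without boundary. We do not know whether a polynomial bound
holds there, either for degeneration or for the Bogomolov--Miyaoka--Yau
inequality, and we do not claim that our examples are smoothable. We also prove
nothing about the properness of $\osM_{2,v}$, which is assumed in \cite{Pat}.

\subsection{Historical overview}

Over $\bC$, semi-log canonical singularities are Du Bois \cite{KK},
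\cite[Ch.~6]{Kol}. Hence for a stable variety the map
$H^i(X,\bC)\to H^i(X,\sO_X)$ is surjective. It factors through $H^i_{\dR}(X)$,
which gives (H). By an argument of Du Bois and Jarraud \cite{DJ}, the same
surjectivity is the reason why $h^i(\sO_X)$ is locally constant on the moduli
space in characteristic zero.

In characteristic $p$, Deligne and Illusie \cite{DI} proved degeneration for
smooth pairs of dimension less than $p$ that lift to $W_2$. Failures without
this hypothesis have a long history:
\begin{enumerate}
\item Mumford \cite{Mum61} found smooth surfaces with non-closed global
$1$-forms.
\item Lang \cite{Lan} showed that a lifting over a ramified ring does not imply
degeneration.
\item The group scheme $\alpha_p$ is a known source of classes in $H^1(\sO)$
that do not lift to de Rham cohomology. See \cite{ABM} for the universal case
of $B\alpha_p$. It is the source in our examples too.
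\item Bragg \cite{Bra} showed that the logarithmic spectral sequence can fail
to degenerate on supersingular K3 surfaces.
\end{enumerate}
These works are the closest to ours. Their subject is the existence of
counterexamples, and we know of no earlier ones whose volume is shown to be
subpolynomial in $p$. The usual way to produce $\alpha_p$ is to take a cover or
a quotient of degree $p$. Our point is that $O(\log p)$ pieces of bounded degree
already suffice.

We borrow three further ideas. Encoding algebraic data in the gluing of a normal
crossing variety is a familiar technique, used for example by Kapovich and
Koll\'ar \cite{KaK}. It is well known that supersingular elliptic curves are
joined by chains of $O(\log p)$ isogenies of small degree \cite{Piz}, and
Proposition \ref{prop:isogenies} is an elementary statement of the same type.
Finally, the model for a failure of Hodge-theoretic statements at exponentially
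large primes is Williamson's torsion explosion for Schubert varieties
\cite{Wil}. There the dimension grows, and $p$ is the characteristic of the
coefficients.

\subsection{Basic definitions}
\label{sec:definitions}

A \emph{stable surface} is a connected projective semi-log canonical surface $X$
over an algebraically closed field, with $K_X$ ample. Its \emph{volume} is
$K_X^2$. For the functor $\osM_{2,v}$ see \cite[Sec.~1.3]{Pat}. Our families
are Gorenstein, so the base change condition in that definition is automatic.

\begin{definition}
A projective variety $X$, possibly reducible, has \emph{simple double crossings}
if its irreducible components are smooth, and at each singular point it is
\'etale locally the product of $\{xy=0\}\subseteq\mathbb{A}^2$ with a smooth
variety. Let $X$ be such a stable surface, $S$ a component and $Z\subseteq S$
the union of the double curves on $S$. The \emph{volume of $S$} is the positive
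integer $(\omega_X|_S)^2=(K_S+Z)^2$.
\end{definition}

\subsection{Outline of the proofs and organization}

The Frobenius isogeny of a supersingular elliptic curve is zero on $H^1(\sO)$,
but its kernel on $H^1_{\dR}$ is only $H^0(\Omega^1)$. So a variety whose first
cohomology involves the kernel of Frobenius violates (H). Building Frobenius
directly into the geometry would cost a factor $p$ in the degree. In
Section \ref{sec:arithmetic} we avoid this cost: up to an isogeny of degree
prime to $p$, Frobenius is a \emph{difference} of two chains of at most
$2\log_2p$ isogenies of degree two.

The two chains form a cycle. In Section \ref{sec:main} we realize each of its
edges by a surface of fixed volume and glue these surfaces. The Mayer--Vietoris
sequence performs the subtraction, which proves Theorem \ref{thm:main}.
Conversely, in Section \ref{sec:upper} we show that a large bad prime must
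divide the degree of an isogeny attached to the Mayer--Vietoris sequence, and
we bound this degree. In Section \ref{sec:normal} we place a shorter cycle on a
single surface inside an abelian variety. Section \ref{sec:pairs} deduces
Theorem \ref{thm:pairs} from the construction of Section \ref{sec:main}.

\section{Notation and auxiliary lemmas}

In this section the base field $k$ is algebraically closed.

\subsection{Cohomology in degree one}

For smooth projective curves, for abelian varieties, and for their products
with projective spaces, all global $1$-forms are closed and
\begin{equation}
\label{eq:hodge}
0\to H^0(\Omega^1)\to H^1_{\dR}\to H^1(\sO)\to 0
\end{equation}
is exact. On abelian varieties, these three functors are additive in
homomorphisms, and translations act trivially on them.

We call a morphism $f:Y\to Y'$ of smooth projective varieties an
\emph{$H^1$-equivalence} if $f^*$ is bijective on all three groups. If
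\eqref{eq:hodge} is exact for $Y'$, it is enough to check this on the two outer
groups. Indeed, then \eqref{eq:hodge} is exact for $Y$ as well, and the five
lemma applies.

\subsection{Complete intersections}

\begin{lemma}
\label{lem:bertini}
Let $Z\subseteq P\subseteq\bP^M$ be smooth closed subschemes of pure dimensions
$z$ and $N>2z$. Assume that $Z$ is cut out in $P$, as a scheme, by forms of
degree $d$. Then $N-2z$ general forms of degree $d+1$ vanishing on $Z$ cut out
in $P$ a smooth subscheme of dimension $2z$.
\end{lemma}

\begin{proof}
The forms of degree $d+1$ vanishing on $Z$ define an immersion of
$P\setminus Z$, so Bertini's theorem applies away from $Z$. They also generate
the twisted conormal bundle of $Z$ in $P$, which has rank $N-z$. Linear
dependence of $N-2z$ of them at a given point of $Z$ is a condition of
codimension $z+1$. So for a general choice it occurs at no point of $Z$.
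\end{proof}

\begin{lemma}
\label{lem:lefschetz}
Let $P\subseteq\bP^M$ be an abelian variety of dimension at least $3$, or the
product of an elliptic curve and $\bP^3$. Let $S\subseteq P$ be a smooth surface
cut out by $\dim P-2$ hypersurfaces. Then $S$ is connected and $S\to P$ is an
$H^1$-equivalence.
\end{lemma}

\begin{proof}
For $t>0$, the sheaves $\sO_P(-t)$ and $\Omega^1_P(-t)$ have cohomology only in
degree $\dim P$. This follows from the vanishing theorem for abelian varieties
\cite[\S16]{MumAV} and the formulas of Bott and K\"unneth. The Koszul resolution
of $\sO_S$ now shows that for $j\le1$
\[
H^j(P,\sO_P)\cong H^j(S,\sO_S),\qquad
H^j(P,\Omega^1_P)\cong H^j(S,\Omega^1_P|_S),\qquad H^j(S,\sO_S(-t))=0.
\]
The conormal sequence gives $H^0(S,\Omega^1_P|_S)\cong H^0(S,\Omega^1_S)$.
\end{proof}

\subsection{Double crossings}

Let $X$ have simple double crossings. Denote its components by $S_e$ and the
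components of its singular locus by $C_s$. For each $s$, order the two
components containing $C_s$, and let $\delta$ be the difference of the two
restrictions. Define $\wt\Omega^\bullet_X$ by the exact sequence
\begin{equation}
\label{eq:MV}
0\to\wt\Omega^\bullet_X\to\bigoplus_e\Omega^\bullet_{S_e}
\xrightarrow{\ \delta\ }\bigoplus_s\Omega^\bullet_{C_s}\to0 .
\end{equation}
Over $\bC$ this is the complex of forms modulo torsion studied in \cite{Fri}.
Let $\fK_{\sO}(X)$ and $\fK_{\dR}(X)$ be the kernels of $\delta$ on
$\bigoplus H^1(S_e,\sO)$ and on $\bigoplus H^1_{\dR}(S_e)$. If $\Delta$ is the
dual graph of $X$, the degree zero part of \eqref{eq:MV} gives
\begin{equation}
\label{eq:H1}
0\to H^1(\Delta,k)\to H^1(X,\sO_X)\to\fK_{\sO}(X)\to0 .
\end{equation}

\begin{lemma}
\label{lem:crossings}
\begin{enumerate}
\item The map $\Omega^\bullet_X\to\wt\Omega^\bullet_X$ is a quasi-isomorphism.
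\item If $\fK_{\sO}(X)\ne0$ and $\fK_{\dR}(X)\to\fK_{\sO}(X)$ is zero, then
$H^1_{\dR}(X)\to H^1(X,\sO_X)$ is not surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
For the curve $xy=0$, the map in (1) is surjective. Its kernel has basis
$x\,dy$ and $dx\wedge dy=d(x\,dy)$. In general the map is therefore surjective,
and \'etale locally its kernel is the tensor product of this acyclic complex
with $\Omega^\bullet_{C_s}$. For (2), the composition
$H^1_{\dR}(X)\to H^1(X,\sO_X)\to\fK_{\sO}(X)$ factors through $\fK_{\dR}(X)$.
So it is zero, while its second arrow is surjective by \eqref{eq:H1}.
\end{proof}

\subsection{Logarithmic forms}

\begin{lemma}
\label{lem:duality}
Let $(V,G)$ be a projective simple normal crossing pair in characteristic $p$.
If the Hodge-to-de Rham spectral sequence of $\Omega^\bullet_V(\log G)$
degenerates at $E_1$, then
\[
\bH^i\big(V,\Omega^\bullet_V(\log G)(-G)\big)\to H^i\big(V,\sO_V(-G)\big)
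\]
is surjective for every $i$.
\end{lemma}

\begin{proof}
The wedge product, followed by the Cartier operator $F_*\omega_V\to\omega_V$, is
a perfect pairing between $F_*\Omega^\bullet_V(\log G)$ and
$F_*\big(\Omega^\bullet_V(\log G)(-G)\big)$. It is compatible with the
differentials, because the Cartier operator kills exact forms. By Serre duality,
the two complexes have $E_1$-pages of the same total dimension, and also
hypercohomology of the same total dimension. So the spectral sequence of the
second complex degenerates too.
\end{proof}

\section{Arithmetic input}
\label{sec:arithmetic}

\emph{In this section $p$ is odd and $k=\overline{\bF}_p$.} We use the following
classical facts \cite{Deu}; see also \cite[Ch.~42]{Voi} for the first two.
\begin{itemize}
\item If $E$ is supersingular, $\End(E)\otimes\bZ_p$ is the maximal order of the
quaternion division algebra over $\bQ_p$, and the degree is the reduced norm.
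\item (Mass formula.) The sum of $1/|\Aut(E)|$ over the isomorphism classes of
supersingular curves is $(p-1)/24$.
\item (Deuring lifting.) An elliptic curve over $k$ with one endomorphism lifts
to a discrete valuation ring that is finite and flat over $W(k)$.
\end{itemize}

\begin{proposition}
\label{prop:isogenies}
Let $n$ be the largest integer with $2^{n+2}<p^2$. There are supersingular
elliptic curves $E,E'$ and isogenies $\phi,\psi:E\to E'$ of degree $2^n$ such
that
\begin{equation}
\label{eq:frobenius}
\phi-\psi=\sigma\circ F,
\end{equation}
where $F:E\to E^{(p)}$ is the Frobenius and $\sigma$ is an isogeny of degree
prime to $p$.
\end{proposition}

\begin{proof}
Fix a supersingular $E$. The action of $\End(E)$ on the Lie algebra factors
through the residue field $\bF_{p^2}$ of $\End(E)\otimes\bZ_p$. The reduced norm
induces the norm of $\bF_{p^2}/\bF_p$, so $(d\alpha)^{p+1}=\deg\alpha$ in $k$
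for all $\alpha\in\End(E)$. Let $\phi,\psi:E\to E'$ have degree $2^n$. Applying
this identity to $\hat\psi\phi$ and $\hat\psi\psi$ gives
$(d\phi/d\psi)^{p+1}=1$. Hence the isogenies $E\to E'$ of degree $2^n$ have at
most $p+1$ different differentials.

Let $\nu(E')$ be the number of these isogenies. The curve $E$ has $2^{n+1}-1$
subgroups of order $2^n$, so
\[
\sum_{E'}\frac{\nu(E')}{|\Aut(E')|}=2^{n+1}-1\ge\frac{p^2}{4}-1
>\frac{p^2-1}{24}=\sum_{E'}\frac{p+1}{|\Aut(E')|}.
\]
Thus $\nu(E')>p+1$ for some $E'$, and there are $\phi\ne\psi$ with
$d\phi=d\psi$. The isogeny $\phi-\psi$ is inseparable, so it is of the form
$\sigma\circ F$. Finally,
$\deg(\phi-\psi)\le2\deg\phi+2\deg\psi=2^{n+2}<p^2$, and so $\deg\sigma<p$.
\end{proof}

\begin{notation}
\label{not:cycle}
Suppose that two isogenies $\phi,\psi:E\to E'$ are each written as a composition
of $m\ge2$ isogenies. Regard the two factorizations as directed paths having
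only their first and last vertices in common. Together they form a cycle
$\Gamma$ with $2m$ vertices and $2m$ edges.

Let $E_s$ be the curve at the vertex $s$, and $E_e$ the curve at the head of the
edge $e$. For an endpoint $s$ of $e$, let $u_{s,e}:E_s\to E_e$ be the identity
if $s$ is the head, and the isogeny of $e$ if $s$ is the tail. Let $\fH$ be
either $H^1(-,\sO)$ or $H^1_{\dR}$. We write $\fK_{\sO}(\Gamma)$, respectively
$\fK_{\dR}(\Gamma)$, for
\[
\Big\{(\xi_e)\in\bigoplus_e\fH(E_e)\ \Big|\
u_{s,e}^*\xi_e=u_{s,e'}^*\xi_{e'}\text{ whenever $e$ and $e'$ meet at $s$}\Big\}.
\]
The two classes at the last vertex agree, and they determine all the others by
pullback along the two paths. Only the condition at the first vertex remains.
So this space is naturally isomorphic to
\begin{equation}
\label{eq:kernel}
\ker\big((\phi-\psi)^*:\fH(E')\to\fH(E)\big).
\end{equation}
This description is valid over any field.
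\end{notation}

\begin{lemma}
\label{lem:cycle}
If the curves are supersingular and \eqref{eq:frobenius} holds, then
$\dim\fK_{\sO}(\Gamma)=1$, and $\fK_{\dR}(\Gamma)\to\fK_{\sO}(\Gamma)$ is zero.
\end{lemma}

\begin{proof}
Since $\sigma^*$ is bijective on $\fH$, we may replace $\phi-\psi$ by $F$ in
\eqref{eq:kernel}. On $H^1(\sO)$ the map $F^*$ is zero, as $E$ is supersingular.
On de Rham cohomology it is the composition
\[
H^1_{\dR}(E^{(p)})\to H^1(E^{(p)},\sO)\cong
H^1\big(E,\mathcal{H}^0(\Omega^\bullet_E)\big)\hookrightarrow H^1_{\dR}(E).
\]
So its kernel maps to zero in $H^1(E^{(p)},\sO)$.
\end{proof}

\section{Stable surfaces of logarithmic volume}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $k=\overline{\bF}_p$ and take $n,\phi,\psi$ from
Proposition \ref{prop:isogenies}. As $p^2\le2^m$, we have $n<m$. Compose both
$\phi$ and $\psi$ with one further isogeny of degree $2^{m-n}$. This preserves
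\eqref{eq:frobenius}, so we may assume that they have degree $2^m$. Factor each
into $m$ isogenies of degree two, and let $\Gamma$ be the resulting cycle.

\smallskip
{\scshape Step 1: Lifting the cycle.}
Lift $(E,\hat\psi\phi)$ to a pair $(\sE,\alpha)$ over a ring $R$ as in the
statement. Since $R$ is strictly henselian and $p$ is odd, subgroups of
$2$-power order lift uniquely. In particular $\phi$ lifts to an isogeny
$\wt\phi:\sE\to\sE'$, and $\ker\wt\phi\subseteq\ker\alpha$. Write
$\alpha=\beta\wt\phi$. Then $\beta$ lifts $\hat\psi$, so its dual
$\wt\psi:\sE\to\sE'$ lifts $\psi$. The two factorizations lift as well. We
obtain elliptic curves $\sE_s,\sE_e$ and maps $u_{s,e}$ over $R$.

\smallskip
{\scshape Step 2: The double curves.}
For each vertex $s$, write $\sE_s$ as $y^2=f(x)$ and choose $c\in R$ such that
$f(c)$ is a unit. The double cover $\sC_s\to\sE_s$ defined by $\sqrt{x-c}$ is a
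smooth curve of genus two over $R$. In both fibers, pullback along this cover is
injective on $H^1(\sO)$ by the trace map, and on $H^0(\Omega^1)$ by
separability. Hence it is injective on $H^1_{\dR}$.

\smallskip
{\scshape Step 3: The components.}
Let $e$ be an edge with endpoints $s$ and $s'$. Embed $\sC_s$ and $\sC_{s'}$ in
$\bP^3_R$ by line bundles of degree five. After applying a projective
transformation to one of them, the images are disjoint. Together with the maps
to $\sE_e$, this gives closed immersions
\[
\sZ_e:=\sC_s\sqcup\sC_{s'}\subseteq\sE_e\times\bP^3_R\subseteq\bP^{11}_R ,
\]
where the last one is the Segre embedding of the plane cubic times $\bP^3$. The
two curves have degrees $2$ and $4$ over $\sE_e$. So they have degrees $11$ and
$17$ in $\bP^{11}$, and the closed fiber $Z_e$ has Hilbert polynomial $28t-2$.

The regularity of the ideal sheaf of a subscheme of $\bP^{11}$ is bounded in
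terms of its Hilbert polynomial, independently of the field
\cite[Lecture 14]{Mum66}. Hence there is an absolute constant $d\ge2$ such that
$\sI_{Z_e}(d)$ is globally generated and $H^1(\bP^{11},\sI_{Z_e}(d+1))=0$. By
Lemma \ref{lem:bertini}, two general forms of degree $d+1$ vanishing on $Z_e$
cut out a smooth surface $S_e\subseteq E_e\times\bP^3$. By the vanishing of
$H^1$, they lift to forms vanishing on $\sZ_e$. The lifts define a smooth family
$\sS_e\supseteq\sZ_e$ over $R$. By Lemma \ref{lem:lefschetz}, its geometric
fibers are connected, and $\sS_e\to\sE_e$ is an $H^1$-equivalence on each.

By adjunction $K_{S_e}$ is ample, since $2(d+1)>4$. The divisor $K_{S_e}+Z_e$
has degree $2$ on each component of $Z_e$, and positive degree on every other
curve. Moreover
\[
a:=(K_{S_e}+Z_e)^2=K_{S_e}^2+K_{S_e}\cdot Z_e+4
\]
is positive and depends only on $d$. Thus $K_{S_e}+Z_e$ is ample, and $a$ is an
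absolute constant.

\smallskip
{\scshape Step 4: Gluing.}
Every $\sC_s$ lies on exactly two of the $\sS_e$. Let $\sX$ be the scheme
obtained by identifying the two copies for every $s$ \cite[Thm~5.4]{Fer}. It is
proper and flat over $R$. At a closed point of a double curve its complete local
ring is $R[[x,y,z]]/(xy)$. So $\omega_{\sX/R}$ is invertible, and it restricts
to $\omega_{\sS_e/R}(\sZ_e)$ on $\sS_e$. It is therefore ample, and
$\sX\in\osM_{2,2am}(R)$. This proves (1).

\smallskip
{\scshape Step 5: Cohomology.}
By Step 3 we have $\fH(S_e)=\fH(E_e)$. By Step 2, two classes on adjacent
components agree on $C_s$ if and only if their pullbacks to $E_s$ agree. Hence
\begin{equation}
\label{eq:same}
\fK_{\sO}(X)=\fK_{\sO}(\Gamma)\qquad\text{and}\qquad
\fK_{\dR}(X)=\fK_{\dR}(\Gamma).
\end{equation}
Now (2) follows from Lemmas \ref{lem:cycle} and \ref{lem:crossings}. The dual
graph of $X$ is a cycle, so \eqref{eq:H1} gives $h^1(X,\sO_X)=2$. On the
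geometric generic fiber, $\wt\phi-\wt\psi$ is a non-zero isogeny in
characteristic zero. There the kernel \eqref{eq:kernel} vanishes, and the same
computation gives $h^1(\sO)=1$.
\end{proof}

\section{The upper bound}
\label{sec:upper}

Let $Z$ be a smooth projective curve, possibly disconnected or empty, with
Jacobian $J(Z)$. A morphism from $Z$ to an abelian variety $B$ induces a
homomorphism $J(Z)\to B$. Its dual is a homomorphism $B^\vee\to J(Z)$.

\begin{lemma}
\label{lem:uniform}
For every $w$ there is a $c>1$ with the following property. Let $S$ be a smooth
projective surface in characteristic $p>c$, and let $Z\subseteq S$ be a smooth
curve such that $K_S+Z$ is ample and $(K_S+Z)^2\le w$. Then:
\begin{enumerate}
\item the Hodge-to-de Rham spectral sequence of $S$ degenerates at $E_1$,
\item $H^2_{\dR}(S)$ and $H^1(S,\Omega^1_S)$ have the same image in
$H^2_{\dR}(Z)=H^1(Z,\Omega^1_Z)$,
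\item there is an $H^1$-equivalence $S\to B$ to an abelian variety, and
\item there is an ample divisor $H$ on $B^\vee$ with $\chi(H+2\Theta)\le c$,
where $\Theta$ is the pullback of the principal polarization under
$B^\vee\to J(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stable log surfaces with reduced boundary and fixed volume form a bounded family
over $\bZ$ \cite[Thm~1]{HK}, and here the volume takes finitely many values. So
the pairs $(S,Z)$, in all characteristics, are geometric fibers of one smooth
projective family of pairs over a scheme $T$ of finite type over $\bZ$.

By Noetherian induction we may assume that $T$ is integral, and we may replace
it by any integral scheme of finite type dominating it. If $T$ has positive
characteristic, take $c$ larger than this characteristic. Otherwise, (1)--(3)
hold on the geometric generic fiber by Hodge theory, with $B$ the Albanese
variety. Choose an ample $H$ there. After replacing $T$, the morphism to $B$,
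the divisor $H$ and the components of $Z$ are defined over $T$.

Shrink $T$ so that all the relative Hodge and de Rham cohomology sheaves
involved, and the cokernels of the maps in (2) and (3), are locally free. Their
formation then commutes with base change, so (1)--(3) hold on every fiber.
Lastly, $\chi(H+2\Theta)$ is constant on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $c$ from Lemma \ref{lem:uniform}. The surface $X$ has at most $K_X^2$
components $S_e$, and the lemma applies to each of them. Denote the resulting
data by $B_e,H_e,\Theta_e$.

The spectral sequences of the $S_e$ and of the double curves $C_s$ degenerate.
By the long exact sequences of \eqref{eq:MV}, it is therefore enough to show
that $\delta$ has the same total rank on Hodge cohomology as on de Rham
cohomology. Property (H) then follows from Lemma \ref{lem:crossings}(1). In
degree zero the two maps are the same. In degree two they have the same image by
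Lemma \ref{lem:uniform}(2). In higher degrees the target is zero.

It remains to treat degree one. Set $A=\prod_eB_e^\vee$ and $J=\prod_sJ(C_s)$.
Let $\rho:A\to J$ be the homomorphism whose $s$-th component is the difference
of the two maps $B_e^\vee\to J(C_s)$ with $C_s\subseteq S_e$. By
Lemma \ref{lem:uniform}(3), in degree one $\delta$ is the pullback by the dual
$\rho^\vee:J\to\prod_eB_e$. Let $A_0$ be the reduced identity component of
$\ker\rho$, and factor $\rho$ as
\[
A\xrightarrow{\ q\ }A'=A/A_0\xrightarrow{\ u\ }J'\xrightarrow{\ i\ }J ,
\]
where $u$ is an isogeny and $i$ is a closed immersion. Put $r=\dim A'$ and
$g=\dim A$.

\emph{We claim that $\deg u<p$.} Let $\theta$ be the product principal
polarization of $J$. Set $N'=u^*i^*\theta$, $N=q^*N'$ and $H=\sum_eH_e$. For any
two homomorphisms $f_1,f_2$ to a polarized abelian variety with polarization
$\lambda$, one has the numerical equivalence
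\[
(f_1-f_2)^*\lambda+(f_1+f_2)^*\lambda\equiv2f_1^*\lambda+2f_2^*\lambda .
\]
Applied to each factor of $J$, this shows that $2\sum_e\Theta_e-N$ is nef. By
Riemann--Roch on abelian varieties,
\[
\deg u\le\chi(N')\le\chi(N')\,\chi(H|_{A_0})
=\frac{N^r\cdot H^{g-r}}{r!\,(g-r)!}\le\chi(H+N)
\le\prod_e\chi(H_e+2\Theta_e)\le c^{K_X^2}<p .
\]
This proves the claim.

The dual of a short exact sequence of abelian varieties is exact. So $q$ and
$i^\vee$ are smooth surjections, while $i$ and $q^\vee$ are closed immersions.
Recall that on $H^1(\sO)$, pullback by a homomorphism is the differential of
its dual. It follows that on both $H^0(\Omega^1)$ and $H^1(\sO)$, pullback by
$q^\vee$ is surjective and pullback by $i^\vee$ is injective. By the claim,
pullback by $u^\vee$ is bijective. By \eqref{eq:hodge}, the same three
statements hold on $H^1_{\dR}$. Hence $\delta$ has rank $r$ on each of the two
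Hodge groups, and rank $2r$ on $H^1_{\dR}$.
\end{proof}

\section{Normal stable surfaces}
\label{sec:normal}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Take $n,\phi,\psi$ from Proposition \ref{prop:isogenies}, and let $g\ge2$ be an
integer to be chosen later. Write each of $\phi$ and $\psi$ as the identity of
$E$ followed by $g$ isogenies of degree at most
\[
b:=2^{\lceil n/g\rceil}\le2p^{2/g}.
\]
The resulting cycle $\Gamma$ has $N=2g+2\ge6$ vertices. Set $A=\prod_eE_e$,
embedded by the Segre product of the plane cubic embeddings. Its hyperplane
class $H$ satisfies $H^N=3^NN!$.

\smallskip
{\scshape Step 1: The curves.}
If $e$ and $e'$ are the edges at the vertex $s$, set
\[
j_s=(u_{s,e},-u_{s,e'}):E_s\to A_s:=E_e\times E_{e'}\subseteq A .
\]
At least one of the two components is an isomorphism. So $j_s$ is a closed
immersion, and its image has degree at most $6b$. As $N>4$, general translates
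$A_s+a_s$ are pairwise disjoint. Let $Z$ be the union of the curves
$j_s(E_s)+a_s$. By construction,
\begin{equation}
\label{eq:normal_kernel}
\ker\big(\fH(A)\to\fH(Z)\big)
\text{ is $\fK_{\sO}(\Gamma)$, respectively $\fK_{\dR}(\Gamma)$.}
\end{equation}

\smallskip
{\scshape Step 2: The surface.}
We cut in two stages, so that only two of the equations have degree depending on
$b$. Each $A_s+a_s$ is a fiber of a coordinate projection, so it is cut out in
$A$ by linear forms. Their disjoint union is then cut out by forms of degree
$N$. By Lemma \ref{lem:bertini}, it lies in a smooth fourfold $W\subseteq A$
defined by $N-4$ forms of degree $N+1$.

A smooth connected projective curve is cut out, as a scheme, by forms of degree
equal to its own degree \cite[proof of Thm~1]{Mum70}. So $Z$ is cut out by forms
of degree $d=6bN$. Applying Lemma \ref{lem:bertini} to $Z\subseteq W$, we obtain
a smooth surface $S\supseteq Z$, defined in $W$ by two forms of degree $d+1$. By
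Lemma \ref{lem:lefschetz}, $S$ is connected and $S\to A$ is an
$H^1$-equivalence. Furthermore $K_S=\kappa H|_S$, where
\[
\kappa=(N-4)(N+1)+2(d+1),\qquad (H|_S)^2=3^NN!\,(N+1)^{N-4}(d+1)^2 .
\]

\smallskip
{\scshape Step 3: The contraction.}
Since $K_S$ is ample and $Z$ is a disjoint union of elliptic curves, $K_S+Z$ is
nef and big. It is trivial on $Z$ and positive on all other curves. Also, every
component of $Z$ has negative self-intersection. In positive characteristic, a
nef and big line bundle on a surface is semi-ample if it is so on the union of
the curves on which it has degree zero \cite[Thm~0.2]{Kee}. Hence $K_S+Z$
defines a birational morphism $\pi:S\to Y$ to a normal projective surface, which
contracts exactly $Z$. The divisor $K_Y$ is ample and $K_S+Z=\pi^*K_Y$. So $Y$
is stable, with simple elliptic singularities.

We have $K_Y^2=K_S^2+K_S\cdot Z\le\kappa^2(H|_S)^2+\kappa d$. Therefore
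\[
\log K_Y^2\le4\log b+O(N\log N)\le\frac{8\log p}{g}+O(g\log g),
\]
with absolute implied constants. The choice
$g=\max\big\{2,\big\lceil\sqrt{\log p/\log\log p}\,\big\rceil\big\}$ gives the
stated bound.

\smallskip
{\scshape Step 4: Cohomology.}
For $j>0$ we have $H^1(Z,\sO_Z(-jZ))=0$. By the theorem on formal functions,
$H^0(Y,R^1\pi_*\sO_S)=H^1(Z,\sO_Z)$. The Leray spectral sequence and
\eqref{eq:normal_kernel} then give
\[
H^1(Y,\sO_Y)=\ker\big(H^1(S,\sO_S)\to H^1(Z,\sO_Z)\big)=\fK_{\sO}(\Gamma).
\]
By Lemma \ref{lem:cycle}, this space is spanned by one non-zero class $\eta$. By
the same lemma, a class in $H^1_{\dR}(S)$ that vanishes on $Z$ maps to zero in
$H^1(S,\sO_S)$.

The pullback of any class in $H^1_{\dR}(Y)$ vanishes on $Z$, because $\pi$ maps
each component of $Z$ to a point. So $H^1_{\dR}(Y)\to H^1(Y,\sO_Y)$ is zero.

Finally, $\eta$ lifts to $H^1(S,\sO_S(-Z))$. The complex
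$\Omega^\bullet_S(\log Z)(-Z)$ is the kernel of
$\Omega^\bullet_S\to\Omega^\bullet_Z$, so such a lift does not come from its
hypercohomology. Lemma \ref{lem:duality} gives the last assertion.
\end{proof}

\section{Smooth pairs}
\label{sec:pairs}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let $X$ be the surface constructed in Section \ref{sec:main} for
$m=\lceil2\log_2p\rceil$.

\smallskip
{\scshape Step 1: The embedding.}
The pairs $Z_e\subseteq S_e\subseteq\bP^{11}$ have fixed Hilbert polynomials, so
they form a bounded family over $\bZ$. Hence there is an absolute constant
$\ell\ge4$, which we take to be a power of two, such that
$\omega_X^{\ell}|_{S_e}(-Z_e)$ is very ample and has vanishing $H^1$ for every
$e$. We obtain an exact sequence
\[
0\to\bigoplus_eH^0\big(S_e,\omega_X^\ell|_{S_e}(-Z_e)\big)\to
H^0(X,\omega_X^\ell)\to\bigoplus_sH^0(C_s,\omega_{C_s}^\ell)\to0 .
\]
The right hand term embeds the union of the double curves. The left hand term
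vanishes on this union, embeds its complement, and generates its conormal sheaf.
So $\omega_X^\ell$ is very ample, of degree $2am\ell^2=O(\log p)$.

The secant lines of $X$ sweep out a set of dimension at most $5$, and the
embedded tangent spaces one of dimension at most $4$. Hence a general projection
embeds $X$ in $\bP^5$.

\smallskip
{\scshape Step 2: The boundary.}
In suitable formal coordinates at a double point, $X$ is a union of two
coordinate planes that meet along a line. So after blowing up the $C_s$, the
strict transforms of the $S_e$ are disjoint, isomorphic to the $S_e$, and
transversal to the exceptional divisor. Blowing them up gives a simple normal
crossing pair $(V,G)$, where $G$ has simple double crossings. Its strata are:
\begin{itemize}
\item a component $G_e$ for each edge, which is a $\bP^2$-bundle over $S_e$,
\item a component $G_s$ for each vertex, which is a $\bP^3$-bundle over $C_s$
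blown up along two disjoint sections, and
\item the intersection $G_s\cap G_e$ for each endpoint $s$ of $e$, which is a
$\bP^2$-bundle over $C_s$.
\end{itemize}
The projections to $S_e$ and $C_s$ are $H^1$-equivalences. So
$\fK_{\sO}(G)=\fK_{\sO}(X)$ and $\fK_{\dR}(G)=\fK_{\dR}(X)$. By \eqref{eq:same}
and Lemmas \ref{lem:cycle} and \ref{lem:crossings},
\begin{equation}
\label{eq:G}
\bH^1(G,\wt\Omega^\bullet_G)\to H^1(G,\sO_G)\quad\text{is not surjective.}
\end{equation}

\smallskip
{\scshape Step 3: The map $H^2_{\dR}(V)\to\bH^2(G,\wt\Omega^\bullet_G)$ is
injective.}
By the blow-up formula for Hodge cohomology \cite[Ch.~IV]{Gro}, we have
$h^1(\sO_V)=h^2(\sO_V)=h^0(\Omega^2_V)=0$ and $h^1(\Omega^1_V)=4m+1$. Thus
$\dim H^2_{\dR}(V)\le4m+1$.

Consider the $4m+1$ divisor classes $G_e$, $G_s$ and $h$, where $h$ is the
pullback of a hyperplane. A general line in a general fiber of $G_e$ or $G_s$
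has degree $-1$ on that component, and degree $0$ on the other $4m$ classes. A
section of $G_s\to C_s$ has degree $2\ell$ on $h$, and $p\nmid2\ell$. So we have
$4m+1$ curves, each lying in a component of $G$, whose intersection matrix with
these classes is invertible modulo $p$. Hence the classes form a basis of
$H^2_{\dR}(V)$, and restriction to the components of $G$ is injective.

\smallskip
{\scshape Step 4: Conclusion.}
The exact sequence
$0\to\Omega^\bullet_V(\log G)(-G)\to\Omega^\bullet_V\to\wt\Omega^\bullet_G\to0$
gives a commutative square
\[
\begin{array}{ccc}
\bH^1(G,\wt\Omega^\bullet_G)&\longrightarrow&
\bH^2\big(V,\Omega^\bullet_V(\log G)(-G)\big)\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^1(G,\sO_G)&\longrightarrow&H^2\big(V,\sO_V(-G)\big).
\end{array}
\]
The top arrow is surjective by Step 3. The bottom arrow is bijective, because
$h^1(\sO_V)=h^2(\sO_V)=0$. By \eqref{eq:G}, the right hand arrow is not
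surjective, and Lemma \ref{lem:duality} finishes the proof.
\end{proof}

\end{document}
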